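\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\Nc{\mathcal N}
\def\Hs{\mathcal H}
\def\la{\lambda}
\def\ep{\varepsilon}
\def\va{\mathbf a}
\def\vb{\mathbf b}

\begin{document}

\title{Void intervals, common turning points, and eigenvalue asymptotics for doubly indefinite Sturm-Liouville problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
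\maketitle

\begin{abstract}
The regular problem $-(pf')'+qf=\la rf$ is considered in the case when both $p$ and $r$ change sign. The asymptotic distribution of its complex eigenvalues is found, provided that the common turning points of $p$ and $r$ form a set of small Hausdorff dimension in the Liouville variable. This covers all sufficiently smooth $1/p$ and $r$, whatever their zero sets. For such coefficients, a necessary and sufficient condition for the validity of J\"orgens' formula is given.
\end{abstract}

MSC-classes: 34B24, 34L20 (Primary) 34B09, 30D15, 31A05 (Secondary)

\section{Introduction}

Let $p$, $q$, $r$ be real functions on a compact interval $[a,b]$ such that $1/p$, $q$, $r$ are integrable, and let $\alpha,\beta\in\R$. Consider the problem
\begin{gather}
-(pf')'+qf=\la rf, \label{e eq}\\
f(a)\cos\alpha=(pf')(a)\sin\alpha,\qquad f(b)\cos\beta=(pf')(b)\sin\beta. \label{e bc}
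\end{gather}
A point is called a \emph{turning point} of a real function if, in each neighborhood of this point, the function takes both signs on sets of positive measure. We denote by $F$ the closed set of common turning points of $p$ and $r$.

Let $\Nc_\pm(R)$ be the number of eigenvalues with $|\la|\le R$ and $\pm\re\la>0$. The formula
\begin{equation}\label{e J}
\Nc_\pm(R)=\frac{\sqrt R}{\pi}\int_a^b\sqrt{(r/p)_\pm}\,dx+o(\sqrt R),\qquad R\to\infty,
\end{equation}
is the spectral form of a conjecture of J\"orgens \cite{J64} (see \cite{M86} for the history). Atkinson and Mingarelli \cite{AM87} proved it for $p>0$ and an arbitrary weight $r$. Finer asymptotics for $p>0$ are given in \cite{BBW02}, and Pr\"ufer angle methods for more general indefinite systems are developed in \cite{BV01}.

Leading coefficients with finitely many turning points were also considered in \cite{AM87}. It was noticed there that \eqref{e J} cannot hold without exceptions: for $p=r=\sgn x$ and $q=0$, every complex number is a Dirichlet eigenvalue on $[-1,1]$. Such degenerate problems were studied further in \cite{M04}. This leaves two questions. When is \eqref{e J} true for a sign-changing $p$, and what replaces it when it is false? The difficulty is that neither of the two quadratic forms of the problem is semibounded. The growth of solutions on one part of $[a,b]$ can be cancelled on another part, and the usual bracketing arguments are not available.

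We answer both questions under a thinness assumption on $F$ that allows this set to be uncountable. The assumption holds automatically if $1/p$ and $r$ belong to $C^k$, where $k$ is an absolute constant, and $q$ is any integrable function. The only obstruction to \eqref{e J} turns out to be a \emph{void} interval, that is, an interval whose transfer matrix does not depend on $\la$. The formula becomes true when void intervals are deleted from the domain of integration. The case of integrable coefficients with no restriction on $F$ is not settled here.

Section \ref{s main} contains the main theorem and elementary growth estimates. In Section \ref{s fold}, we show that if two adjacent intervals nearly cancel each other along a sequence of large values of $|\la|$, then some parts of them cancel exactly for all $\la$. In Section \ref{s coupl}, this is used to estimate the loss of growth caused by coupling two intervals, and the main theorem is proved. The results of Section \ref{s fold} and the coupling estimate hold for arbitrary integrable coefficients. The limits of the method are discussed in Section \ref{s disc}.

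The proof combines several known tools. Transfer matrices are viewed as points of a hyperbolic space, as in the work of Hambly and Lyons \cite{HL10} on tree-like paths, and their growth is studied through scaling limits of subharmonic functions (see \cite{Az09}). The central step uses the two-phase inequality of Alt, Caffarelli, and Friedman \cite{ACF84}. A related estimate of Carleman type underlies the ordering theorem of de~Branges \cite{dB68}.

\textbf{Notation.}
We put $s:=1/p$ and $t_\pm:=\max\{\pm t,0\}$. Subintervals of $[a,b]$ are closed unless otherwise stated. The Lebesgue measure of $E\subset\R$ is $|E|$, its indicator function is $\chi_E$, and its $\gamma$-dimensional Hausdorff measure is $\Hs^\gamma(E)$. The disc $\{|\zeta|<R\}$ is denoted by $\D_R$, the upper half-plane by $\C_+$, and the norm of $L^1(\D_2)$ with respect to area by $\|\cdot\|_1$. For matrices, $\|\cdot\|$ is the operator norm. The letters $c$ and $C$ stand for positive absolute constants.

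\section{The asymptotic formula and the growth of transfer matrices}\label{s main}

\subsection{Void intervals; the main theorem}

Equation \eqref{e eq} is understood as the system
\[
Y'=\begin{pmatrix}0&s\\ q-\la r&0\end{pmatrix}Y,\qquad Y=\begin{pmatrix}f\\ pf'\end{pmatrix},
\]
so $s$ and $r$ may vanish on sets of positive measure. The \emph{transfer matrix} $T(y,x;\la)\in SL_2(\C)$ maps $Y(x)$ to $Y(y)$. Put $\va:=(\sin\alpha,\cos\alpha)^\top$ and $\vb:=(\sin\beta,\cos\beta)^\top$. The eigenvalues of \eqref{e eq}, \eqref{e bc} are the zeros of the entire function
\[
\Phi(\la):=\det\bigl(T(b,a;\la)\va,\ \vb\bigr),
\]
and they are counted with their multiplicities as zeros. Let
\[
\ell_\pm(E):=\int_E\sqrt{(rs)_\pm}\,dx,\qquad \ell:=\ell_++\ell_-,\qquad \tau(x):=\ell([a,x]).
\]
Thus $\tau$ is the Liouville variable. We call $\ell(E)$ the \emph{optical length} of $E$, and $|x,y|:=|\tau(x)-\tau(y)|$ the \emph{optical distance}.

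\begin{defn}
An interval $[x,y]$ is \emph{void} if $T(y,x;\la)$ does not depend on $\la$. A closed set $S\subset[a,b]$ containing $a$ and $b$ is \emph{admissible} if the closure of each component of $[a,b]\setminus S$ is void. A \emph{core} is an admissible set that is minimal with respect to inclusion.
\end{defn}

The set $[a,b]$ is admissible. A limit of void intervals is void, so the intersection of a chain of admissible sets is admissible. By Zorn's lemma, each admissible set contains a core.

\begin{thm}\label{t main}
There is an absolute constant $\gamma\in(0,1)$ with the following property. Assume that
\begin{equation}\label{e thin}
\Hs^\gamma(\tau(F))=0.
\end{equation}
Let $S$ be a core and $L_\pm:=\ell_\pm(S)$. Then:
\begin{description}
\item[(i)] If $L_++L_->0$, then $\Phi\not\equiv0$.
\item[(ii)] If $\Phi\not\equiv0$, then
\[
\Nc_\pm(R)=\frac{L_\pm}{\pi}\sqrt R+o(\sqrt R),\qquad R\to\infty.
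\]
For each $\ep>0$, only $o(\sqrt R)$ eigenvalues satisfy $|\la|\le R$ and $|\im\la|\ge\ep|\la|$.
\item[(iii)] Let $\ell([a,b])>0$. Then \eqref{e J} holds for both signs if and only if every void interval has optical length zero.
\end{description}
\end{thm}

The proof is given in Subsection \ref{ss proof}. Explicit conditions on the coefficients can be found in Subsection \ref{ss appl}.

\begin{ex}
\textbf{(1)} If $s$, $q$, $r$ are odd on $[-h,h]$, then $Y(x)$ and $Y(-x)$ solve the same initial value problem, and $[-h,h]$ is void. This is what happens in the example of \cite{AM87}.

\textbf{(2)} Non-real eigenvalues cannot be left out of the count. Let $q=0$, let $s=-2$ and $r=-1/2$ on $(-1,0)$, and let $s=r=1$ on $(0,1)$. The eigenvalues for the conditions $f(-1)=(pf')(1)=0$ are the zeros of $1+\sin^2\sqrt\la$. They obey \eqref{e J}, but only one of them is real.
\end{ex}

\subsection{Preliminaries; transfer matrices as distances}

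For $\rho>0$, put $D_\rho:=\diag(\rho^{1/2},\rho^{-1/2})$ and
\[
d_\rho(x,y;\zeta):=\log\bigl\|D_\rho\,T(y,x;\rho^2\zeta)\,D_\rho^{-1}\bigr\|.
\]
This is a nonnegative continuous subharmonic function of $\zeta$, invariant under $\zeta\mapsto\bar\zeta$. Clearly,
\begin{gather}
d_\rho(x,y;\zeta)\le\rho(1+|\zeta|)\int_x^y(|s|+|q|+|r|),\qquad \rho\ge1,\ x\le y, \label{e equi}\\
|d_{\kappa\rho}(x,y;\zeta)-d_\rho(x,y;\kappa^2\zeta)|\le|\log\kappa|,\qquad\kappa>0. \label{e scale}
\end{gather}

The distance between the classes of $g$ and $h$ in the hyperbolic space $SL_2(\C)/SU(2)$ equals $2\log\|g^{-1}h\|$. This space is Gromov hyperbolic (see \cite[Chapter III.H]{BH99}). So, for fixed $\rho$ and $\zeta$, the function $d=d_\rho(\cdot,\cdot;\zeta)$ is a pseudometric on $[a,b]$, and
\begin{equation}\label{e four}
d(x,y)+d(x',y')\le\max\{d(x,x')+d(y,y'),\ d(x,y')+d(y,x')\}+C.
\end{equation}
A pseudometric $u$ that satisfies \eqref{e four} with $0$ in place of $C$ will be called a \emph{tree pseudometric}. It is induced by a map into a real tree (see \cite[Chapter 2]{Ch01}). Its Gromov products $(x|y)_o:=\frac12\bigl(u(x,o)+u(y,o)-u(x,y)\bigr)$ satisfy
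\begin{equation}\label{e Grom}
(x|y)_o\ge\min\{(x|x')_o,\ (x'|y)_o\}.
\end{equation}

The functions $g_+(\zeta):=|\im\sqrt\zeta|$ and $g_-(\zeta):=|\re\sqrt\zeta|$ are subharmonic in $\C$. The Riesz measure of $g_\pm$ is carried by $\pm[0,\infty)$ and gives the mass $\sqrt t/\pi$ to $\pm[0,t]$. The mean of $g_\pm$ over the circle $|\zeta|=R$ is $2\sqrt R/\pi$, and its integral over $\D_R$ is $\frac85R^{5/2}$. Besides,
\begin{equation}\label{e g}
\tfrac12|\im\zeta|\le g_\pm(\zeta)\le1,\qquad\zeta\in\D_1.
\end{equation}

For $I=[x,y]$, we compare $d_\rho/\rho$ with $U_I:=\ell_+(I)g_++\ell_-(I)g_-$. Put
\begin{gather*}
e_\rho(I):=\|\rho^{-1}d_\rho(x,y;\cdot)-U_I\|_1,\qquad
\delta(I):=\limsup_{\rho\to\infty}e_\rho(I),\\
\mu(I):=\sup\sum_j\delta(I_j),
\end{gather*}
where the supremum is taken over finite families of non-overlapping intervals $I_j\subset I$. We also use the pseudometric
\[
m_\rho(x,y):=\rho^{-1}\max_{|\zeta|\le1}d_\rho(x,y;\zeta),
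\]
and write $m_\rho(x,J):=\min_{y\in J}m_\rho(x,y)$. The sub-mean value inequality gives $m_\rho\le\pi^{-1}\|\rho^{-1}d_\rho\|_1$, and $\pi m_\rho$ is at least the integral of $\rho^{-1}d_\rho$ over $\D_1$. Hence
\begin{equation}\label{e m}
\tfrac12\ell(I)-e_\rho(I)\le m_\rho(x,y)\le3\ell(I)+e_\rho(I).
\end{equation}

The following standard fact will be used repeatedly \cite[Theorem 4.1.9]{H83}. Let a sequence of subharmonic functions in a domain be locally uniformly bounded above. Then it either tends to $-\infty$ locally uniformly, or has a subsequence that converges in $L^1_{\rm loc}$ to a subharmonic function.

\subsection{The case when one of the coefficients keeps its sign}

The next proposition rests on a modified Pr\"ufer transformation (cf. \cite{AM87,BV01}). We need a version in which the coefficients may vary.

\begin{prop}\label{p Pr}
Let real functions $s_n,r_n,q_n$ converge in $L^1(I)$ to $s,r,0$, respectively, and let $N_n\to+\infty$. Let $T_n(\zeta)$ be the transfer matrix over $I$ of the system
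\[
Y'=N_n\begin{pmatrix}0&s_n\\ q_n-\zeta r_n&0\end{pmatrix}Y,
\]
and put $u_n:=N_n^{-1}\log\|T_n\|$. Then:
\begin{description}
\item[(i)] $\limsup u_n(\zeta)\le U_I(\zeta)$ for all $\zeta\ne0$.
\item[(ii)] If $s$ or $r$ does not change sign on $I$, then $\|u_n-U_I\|_1\to0$.
\end{description}
\end{prop}

\begin{proof}
\textbf{(i)} Let $z^2=\zeta$, let $\omega$ be a positive step function, and put $Z:=(\omega zY_1,Y_2)^\top$. Between the jumps of $\omega$,
\begin{equation}\label{e Z}
Z'=N_n\left[z\begin{pmatrix}0&\omega s\\ -r/\omega&0\end{pmatrix}+E_n\right]Z,\qquad E_n\to0\ \text{ in }L^1(I).
\end{equation}
The jumps change $\log|Z|$ by $O(1)$. Therefore
\[
\limsup u_n(\zeta)\le\frac12\int_I|z\omega s-\bar zr/\omega|\,dx.
\]
By approximation, this holds for every measurable $\omega$ that is bounded away from $0$ and $\infty$. Take $\omega^2=(|r|+\ep w)/(|s|+\ep w)$, where $w=1+|r|+|s|$, and let $\ep\to0$. By dominated convergence, the right-hand side tends to $U_I(\zeta)$.

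\textbf{(ii)} Conjugation by $\diag(1,-1)$ changes the signs of all coefficients, so we may assume that $s\ge0$ or $r\ge0$. Let $z>0$, and let $Y$ be the solution whose initial value is a coordinate vector. Write $Z=|Z|(\sin\vartheta,\cos\vartheta)^\top$. By \eqref{e Z},
\[
\vartheta'\ge N_n\bigl(z\min\{\omega s,r/\omega\}-\|E_n\|\bigr).
\]
The integral of $\min\{\omega s,r/\omega\}$ can be made arbitrarily close to $\ell_+(I)$. To see this, take $\omega=\sqrt{r/s}$ where $r,s>0$, take $\omega=+\infty$ where $s\ge0\ge r$, and take $\omega=0$ elsewhere; then truncate to $[\ep,1/\ep]$ and approximate by step functions.

The vectors $Y$ and $Z$ lie in the same quadrant. So the angle of $Y$ increases over $I$ by at least $N_n(\ell_+(I)\sqrt\zeta-o(1))$. For $\zeta=0$ it changes by $o(N_n)$, as one sees from the equation for $(\ep Y_1,Y_2)^\top$. The final angle is continuous in $\zeta$. Consequently, for $t>0$, each entry of $T_n$ has at least $N_n(\ell_+(I)\sqrt t/\pi-o(1))$ zeros in $(0,t)$. Replacing $r$ by $-r$, we get the same bound with $\ell_-(I)$ for the zeros in $(-t,0)$.

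Since $\det T_n(0)=1$, some entry of $T_n(0)$ has modulus at least $1/\sqrt2$. Apply Jensen's formula to this entry. By Fatou's lemma, the lower limit of the means of $u_n$ over $|\zeta|=R$ is at least $2\ell(I)\sqrt R/\pi$, which is the mean of $U_I$. Hence $\liminf\|u_n\|_1\ge\|U_I\|_1$. On the other hand, $\|(u_n-U_I)_+\|_1\to0$ by (i) and bounded convergence. These two facts give (ii).
\end{proof}

Taking $N_n=\rho_n$, $s_n=s$, $r_n=r$, and $q_n=q/\rho_n^2$, we obtain
\begin{gather}
\limsup_{\rho\to\infty}\rho^{-1}d_\rho(x,y;\zeta)\le U_{[x,y]}(\zeta),\quad\zeta\ne0,\qquad\mu(I)\le10\,\ell(I), \label{e up}\\
\mu(I)=0\quad\text{if $s$ or $r$ does not change sign on $I$}. \label{e def}
\end{gather}
The same proposition controls short intervals near Lebesgue points.

\begin{lem}\label{l good}
Let $\ell(I)>0$ and $\eta,\ep>0$. There exist a number $N$ and a compact set $G\subset\tau(I)$ such that $|\tau(I)\setminus G|\le20\mu(I)/\eta+\ep$ and
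\begin{equation}\label{e good}
e_\rho(I')\le\eta t\quad\text{for all intervals $I'\subset I$ with $\tau(I')\subset(\xi-t,\xi+t)$},
\end{equation}
whenever $\xi\in G$, $0<t\le2\ell(I)$, and $\rho t\ge N$.
\end{lem}

\begin{proof}
Let $G_n$ be the set of $\xi\in\tau(I)$ for which \eqref{e good} holds whenever $0<t\le1/n$ and $\rho t\ge n$. These sets are closed and increase with $n$.

Let $x_0$ be a Lebesgue point of $s$, $q$, $r$ in the interior of $I$ such that $r(x_0)s(x_0)\ne0$. We claim that $\tau(x_0)\in\bigcup G_n$. Otherwise \eqref{e good} fails at $\xi=\tau(x_0)$ for some $t_n\to0$, some $\rho_n$ with $\rho_nt_n\to\infty$, and some intervals $I_n'$. Since $\tau'(x_0)>0$, the intervals $(I_n'-x_0)/t_n$ are bounded, and we may assume that they converge. Rescale the coefficients by $x\mapsto(x-x_0)/t_n$ and extend them by zero outside these intervals. The rescaled $s$ and $r$ converge in $L^1$ to constant multiples of one indicator function, and the rescaled $q/\rho_n^2$ converges to $0$. Proposition \ref{p Pr} (ii) with $N_n=\rho_nt_n$ gives $e_{\rho_n}(I_n')=o(t_n)$, a contradiction.

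The images of such points $x_0$ have full measure in $\tau(I)$. Fix $n$ such that $|\tau(I)\setminus G_n|\le\ep$.

Let $O$ be the union of all intervals $(\xi-t,\xi+t)$, $t\le2\ell(I)$, that contain $\tau(I')$ for some $I'\subset I$ with $\delta(I')>\eta t/2$. By the Vitali covering lemma, $|O|\le20\mu(I)/\eta$. Put $G:=G_n\setminus O$.

By \eqref{e equi}, the functions $e_\rho(I')$, $\rho\ge1$, are equicontinuous in the endpoints of $I'$. So, for large $\rho$, we have $e_\rho(I')\le\delta(I')+\eta/(2n)$ for all $I'$. This gives \eqref{e good} for $\xi\in G$ and $1/n\le t\le2\ell(I)$ if $N$ is large. The values $t\le1/n$ are covered if $N\ge n$.
\end{proof}

\section{Approximate folds and void intervals}\label{s fold}

Informally, an interval $I$ is \emph{folded} onto an interval $J$ at the frequency $\rho$ if $m_\rho(x,J)$ is small for all $x\in I$. No assumption on $F$ is made in this section.

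\subsection{Improvement of a fold at a lower frequency}

\begin{prop}\label{p impr}
There are absolute constants $\kappa\in(0,1)$ and $K\ge1$ with the following property. Let $I$, $J$ be intervals and let $\rho,t>0$, $\rho t\ge K$. Assume that
\begin{description}
\item[(a)] $e_\rho(I')\le t/K$ for each interval $I'$ contained in $I$ or in $J$;
\item[(b)] $m_\rho(x,J)\le t$ for all $x\in I$.
\end{description}
Then $m_{\kappa\rho}(x,J)\le t/2$ for each $x\in I$ whose optical distances to the endpoints of $I$ are at least $Kt$.
\end{prop}

\begin{proof}
Fix a small $\theta>0$ and put $\kappa:=\sqrt\theta$. The constants $C$ below do not depend on $\theta$. Suppose that the statement fails for each $K=n\in\mathbb N$. We get a sequence of counterexamples $I_n,J_n,\rho_n,t_n,x_n$, each with its own coefficients. Put $v_n:=d_{\rho_n}/(\rho_nt_n)$.

\textbf{1)} \emph{Passage to the limit.} For rational $\sigma$ with $|\sigma|\le n$, choose $x_n(\sigma)\in I_n$ such that $\tau(x_n(\sigma))=\tau(x_n)+\sigma t_n$ and $x_n(0)=x_n$. For integer $j$ with $|j|\le n$, choose $y_{n,j}\in J_n$ such that $m_{\rho_n}(x_n(j),y_{n,j})\le t_n$, and put $\sigma_{n,j}:=(\tau(y_{n,j})-\tau(y_{n,0}))/t_n$. On $\D_1$,
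\[
|v_n(x_n(j),x_n(k))-v_n(y_{n,j},y_{n,k})|\le2.
\]
Integrating over $\D_1$ and using (a), we get
\[
\bigl|\,|j-k|-|\sigma_{n,j}-\sigma_{n,k}|\,\bigr|\le6.
\]
Along a subsequence, $\sigma_{n,j}\to\sigma_j$ for all $j$. The last inequality shows that $\sigma_j$ tends to infinities of opposite signs as $j\to+\infty$ and $j\to-\infty$. Changing the sign of the parameter on $J_n$ if necessary, we assume that $\sigma_j\to\pm\infty$ as $j\to\pm\infty$.

So, for each rational $\sigma$ and large $n$, there is a point $y_n(\sigma)\in J_n$ with the parameter $\sigma$; we take $y_n(0)=y_{n,0}$. If $\bar\sigma_j$ is an integer nearest to $\sigma_j$, then \eqref{e m} gives, for large $n$,
\begin{equation}\label{e close}
v_n(x_n(j),y_n(\bar\sigma_j))\le5\quad\text{on }\D_1.
\end{equation}

For any two of the points $x_n(\sigma)$, $y_n(\sigma')$, the functions $v_n$ are bounded on $\D_1$ uniformly in $n$. Along a further subsequence, they all converge in $L^1(\D_1)$ and a.e. to subharmonic functions. We denote the limits by $v(x(\sigma),y(\sigma'))$, and so on. By (a), we may also assume that
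\[
v(x(\sigma),x(\sigma'))=|A_\sigma-A_{\sigma'}|,\qquad v(y(\sigma),y(\sigma'))=|B_\sigma-B_{\sigma'}|.
\]
Here each of $A_\sigma$, $B_\sigma$ has the form $a_+(\sigma)g_++a_-(\sigma)g_-$ with nondecreasing functions $a_\pm$ such that $a_\pm(0)=0$ and $a_+(\sigma)+a_-(\sigma)=\sigma$. We extend them to real $\sigma$ by continuity.

\textbf{2)} \emph{The shift function.} Since $\rho_nt_n\to\infty$, \eqref{e four} shows that $v$ is a tree pseudometric for a.e. $\zeta\in\D_1\setminus\R$. In the corresponding tree, the points $x(\sigma)$ span a geodesic line, and so do the points $y(\sigma)$. By \eqref{e close}, these oriented lines have the same ends. Hence they coincide, and
\[
v(x(\sigma),y(\sigma'))=|H+A_\sigma-B_{\sigma'}|
\]
with a real function $H(\zeta)=H(\bar\zeta)$ such that $|H|=v(x(0),y(0))\le1$.

On a compact subset of $\D_1\setminus\R$, for large $\sigma$,
\[
H=v(x(\sigma),y(0))-A_\sigma=-v(x(-\sigma),y(0))-A_{-\sigma}.
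\]
The first expression is subharmonic and the second is superharmonic. So $H$ is harmonic in $\D_1\setminus\R$ after a change on a null set.

Put $W_\sigma:=H-B_\sigma$. For rational $\sigma$, and hence for all real $\sigma$, the function $|W_\sigma|$ agrees a.e. with a subharmonic function in $\D_1$. Besides, $|W_\sigma|\le1+|\sigma|$. Let $P_\pm(\sigma)$ be the supremum of $(W_\sigma)_\pm$ over $\D_{2\theta}\setminus\R$. By Lemma \ref{l two} of the Appendix, the functions $(W_\sigma)_\pm$ are subharmonic, and
\begin{equation}\label{e min}
\min\{P_+(\sigma),P_-(\sigma)\}\le C\theta(1+|\sigma|).
\end{equation}

\textbf{3)} \emph{The choice of $\sigma$.} Let $\sigma>0$. By \eqref{e g}, the function $(W_\sigma)_+\le1$ vanishes for $|\im\zeta|\ge2/\sigma$. The sub-mean value inequality gives $P_+(\sigma)\le C/\sigma$. For $\sigma_*:=\theta^{-1/3}$, we obtain $P_+(\sigma_*)\le C\theta^{1/3}$ and
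\[
W_{\sigma_*}(i\theta)=W_{\sigma_*/2}(i\theta)-\frac{\sigma_*}2\sqrt{\theta/2}\le C\theta^{1/3}-\frac13\theta^{1/6}.
\]
Thus $P_-(\sigma_*)>P_+(\sigma_*)$ if $\theta$ is small. In the same way, $P_+(-\sigma_*)>P_-(-\sigma_*)$. The functions $P_\pm$ are continuous, so they are equal at some point of $(-\sigma_*,\sigma_*)$. By \eqref{e min}, there is a rational $\sigma$ such that
\[
v(x(0),y(\sigma))=|W_\sigma|\le C\theta^{2/3}\quad\text{a.e. in }\D_{2\theta}.
\]
By $L^1$-convergence and the sub-mean value inequality, $v_n(x_n,y_n(\sigma))\le C\theta^{2/3}$ for $|\zeta|\le\theta$ and large $n$. Now \eqref{e scale} yields
\[
m_{\kappa\rho_n}(x_n,J_n)\le\Bigl(C\theta^{1/6}+\frac{|\log\kappa|}{\kappa\rho_nt_n}\Bigr)t_n.
\]
If $\theta$ is a small enough absolute constant, this is less than $t_n/2$ for large $n$, a contradiction.
\end{proof}

\subsection{From an approximate fold to a void interval}

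\begin{thm}\label{t void}
There is an absolute constant $\ep_0>0$ with the following property. Let $I$ and $J$ be adjacent intervals of the same optical length $h>0$. Assume that $\mu(I)+\mu(J)\le\ep_0h$ and that, for a sequence of values $\rho\to\infty$,
\[
m_\rho(x,J)\le\ep_0h\quad\text{for all }x\in I.
\]
Then $I\cup J$ contains a void interval of optical length at least $h/3$.
\end{thm}

\begin{proof}
Put $\eta:=1/(70K^2)$ and $\ep_0:=\eta/(10^7K)$. Lemma \ref{l good} gives sets $G_I$, $G_J$ and a common number $N\ge K$ such that
\begin{equation}\label{e bad}
|\tau(I)\setminus G_I|\le\frac h{10^5K},\qquad|\tau(J)\setminus G_J|\le\frac h{10^5K}.
\end{equation}
A point of $I$ (of $J$) is called \emph{good} if its image under $\tau$ lies in $G_I$ (in $G_J$).

Take a large $\rho$ from the given sequence. Put
\[
\rho_k:=\kappa^k\rho,\qquad t_k:=2^{-k}h/(100K),\qquad m_k:=m_{\rho_k},
\]
and let $k_*$ be the largest $k$ with $\rho_kt_k\ge N$. Let $k\le k_*$, let $x$ be a good point of one of the intervals $I$, $J$, and let $x'$ be any point of the same interval. Using \eqref{e m} and \eqref{e good} with $t=2\max\{|x,x'|,t_k\}$, we get
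\begin{equation}\label{e bil}
\tfrac14|x,x'|-t_k\le m_k(x,x')\le4|x,x'|+t_k.
\end{equation}

Let $x\in I$ be a good point such that $\tau(x)$ lies in the middle third of $\tau(I)$. Consider the statements:
\begin{description}
\item[(A$_k$)] $m_k(x',J)\le t_k$ for all $x'$ in $I_k:=\{x'\in I:\ |x,x'|\le2Kt_k\}$;
\item[(B$_k$)] $m_k(x,y)\le6t_k$ for some good point $y\in J$.
\end{description}
Statement (A$_0$) holds by assumption. Each point of $J$ is within the optical distance $t_0$ of a good point by \eqref{e bad}, so (B$_0$) follows from \eqref{e bil}.

\textbf{1)} \emph{For $k<k_*$, statements \textup{(A$_k$)} and \textup{(B$_k$)} imply \textup{(A$_{k+1}$)}.} Let $y$ be as in (B$_k$). If $x'\in I_k$, $y'\in J$, and $m_k(x',y')\le t_k$, then $m_k(y,y')\le16Kt_k$ by \eqref{e bil}. Using \eqref{e bil} again, we see that $y'$ belongs to
\[
J_k:=\{y'\in J:\ |y,y'|\le68Kt_k\}.
\]
So the intervals $I_k$, $J_k$ satisfy condition (b) of Proposition \ref{p impr} with $\rho_k$ and $t_k$. Condition (a) follows from \eqref{e good} with $t=70Kt_k$. Hence
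\begin{equation}\label{e next}
m_{k+1}(x',J_k)\le t_{k+1}\quad\text{for all }x'\in I_{k+1}.
\end{equation}

\textbf{2)} \emph{For some $x$, statement \textup{(B$_k$)} holds for all $k\le k_*$.} Suppose that it fails at $x$, and let $k\in[1,k_*]$ be the first index for which this happens. By \eqref{e next}, there is $y'\in J_{k-1}$ with $m_k(x,y')\le t_k$. Let $\xi$ be a point of $G_J$ nearest to $\tau(y')$, and let $y_\xi$ be the leftmost point of $J$ with $\tau(y_\xi)=\xi$. Then $|y',y_\xi|\le136Kt_k$, and
\[
6t_k<m_k(x,y_\xi)\le2t_k+4|y',y_\xi|\le546Kt_k.
\]
In particular, $|y',y_\xi|>t_k$. So $\xi$ is an endpoint of a component $\Omega$ of $\tau(J)\setminus G_J$ with $|\Omega|>t_k$.

If two good points $x_1$, $x_2$ lead to the same pair $(k,\xi)$, then $m_k(x_1,x_2)\le1092Kt_k$, and $|x_1,x_2|\le4400Kt_k$ by \eqref{e bil}. Therefore the outer measure of the set of values $\tau(x)$ at which a failure occurs is at most
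\[
\sum_\Omega\ 2\sum_{k:\,t_k<|\Omega|}4400Kt_k\le17600K\sum_\Omega|\Omega|<\frac h5.
\]
By \eqref{e bad}, this is less than the measure of the part of $G_I$ that lies in the middle third of $\tau(I)$. The claim follows.

\textbf{3)} For the point $x$ found in step 2), statement (A$_{k_*}$) gives $y\in J$ such that
\[
d_{\rho_*}(x,y;\zeta)\le\rho_*t_{k_*}<2N/\kappa\quad\text{for }|\zeta|\le1,\qquad\rho_*:=\rho_{k_*}.
\]
Now let $\rho\to\infty$ along the given sequence. The number $N$ stays fixed, $k_*\to\infty$, and so $\rho_*\ge N/t_{k_*}\to\infty$. We have $\|T(y,x;\la)\|\le\rho_*e^{2N/\kappa}$ for $|\la|\le\rho_*^2$. By Cauchy's estimate,
\[
\|\partial_\la T(y,x;\la)\|\le2e^{2N/\kappa}/\rho_*\quad\text{for }|\la|\le\rho_*^2/2.
\]
The points $x$, $y$ depend on $\rho$ and satisfy $|x,y|\ge h/3$. Along a subsequence they converge, and their limits are the endpoints of a void interval.
\end{proof}

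\section{Coupling of intervals and the distribution of eigenvalues}\label{s coupl}

\subsection{The loss of growth under coupling}

\begin{thm}\label{t coupl}
There is an absolute constant $M$ with the following property. If every void interval has optical length zero, then, for any adjacent intervals $I_1$ and $I_2$,
\begin{equation}\label{e coupl}
\mu(I_1\cup I_2)\le(M+1)\bigl(\mu(I_1)+\mu(I_2)\bigr).
\end{equation}
\end{thm}

\begin{proof}
Let $I_1=[x,o]$, $I_2=[o,y]$, $I=[x,y]$, and $\mu_0:=\mu(I_1)+\mu(I_2)$. In a non-overlapping family, at most one interval has $o$ as an interior point. So it suffices to prove that $\delta(I)\le M\mu_0$ for all such configurations. Suppose that $\delta:=\delta(I)>M\mu_0$, where $M\ge1600$.

\textbf{1)} Choose $\rho_n\to\infty$ such that $e_{\rho_n}(I)\to\delta$. By \eqref{e equi}, we may assume that $\rho_n^{-1}d_{\rho_n}(x',y';\cdot)$ converges in $L^1_{\rm loc}(\C)$ to a subharmonic function $u(x',y')$, uniformly in $x',y'\in I$. On any given finite set of points, $u$ is a tree pseudometric for a.e. $\zeta$. The pointwise inequalities below hold a.e. in $\D_2$.

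For $I'=[x',y']$, put $w(I'):=U_{I'}-u(x',y')$. By \eqref{e up} and the triangle inequality, $w(I')$ is nonnegative and increases with $I'$. Let $E:=w(I_1)+w(I_2)$. Then $\|E\|_1\le\mu_0$ and $\|w(I)\|_1=\delta$. The function $w(I)$ is superharmonic in $\C_+$ and invariant under $\zeta\mapsto\bar\zeta$. By Lemma \ref{l Hopf} of the Appendix,
\begin{equation}\label{e over}
2(x|y)_o=w(I)-E\ge c\,\delta|\im\zeta|-E.
\end{equation}
Since $(x|y)_o\le U_{I_j}$ for $j=1,2$, we have $\delta-\mu_0\le20\,\ell(I_j)$. Hence
\[
h:=\delta/\sqrt M\le\delta/40\le\ell(I_j),\qquad\mu_0\le h/\sqrt M.
\]

\textbf{2)} Take $x'\in I_1$ and $y'\in I_2$ with $|x',o|=|o,y'|\le h$. Put $U':=U_{[x',o]}$ and $U'':=U_{[o,y']}$. The definition of the Gromov product gives $(x'|x)_o\ge U'-E$ and $(y|y')_o\ge U''-E$. Applying \eqref{e Grom} twice, we get
\[
(x'|y')_o\ge\min\{U'-E,\ U''-E,\ (x|y)_o\}.
\]
Note that $U'+U''\le3h$ in $\D_2$. Together with \eqref{e over} and the triangle inequality, this yields
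\[
|U'-U''|-E\le u(x',y')\le|U'-U''|+2E+(3h-c\,\delta|\im\zeta|)_+.
\]
Consequently,
\begin{equation}\label{e near}
\bigl\|u(x',y')-|U'-U''|\bigr\|_1\le2\mu_0+Ch^2/\delta\le Ch/\sqrt M.
\end{equation}

The intervals $[x',o]$ and $[o,y']$ have equal optical lengths. So $|U'-U''|=\nu|g_+-g_-|$ for some number $\nu\ge0$. The function $|g_+-g_-|$ is not subharmonic, since it equals $g_--g_+$ near the positive half-axis. It therefore has a positive distance in $L^1(\D_2)$ from the closed cone of subharmonic functions. Now \eqref{e near} implies that $\nu\le Ch/\sqrt M$, and then that $\|u(x',y')\|_1\le Ch/\sqrt M$.

\textbf{3)} It follows that $m_{\rho_n}(x',y')\le Ch/\sqrt M$ for large $n$, uniformly in such pairs $x'$, $y'$. If $M$ is a large enough absolute constant, then Theorem \ref{t void} applies to the intervals $\{x'\in I_1:|x',o|\le h\}$ and $\{y'\in I_2:|o,y'|\le h\}$. It gives a void interval of positive optical length, a contradiction.
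\end{proof}

We define the constant $\gamma$ of Theorem \ref{t main} by the equality $(2M+2)^{2\gamma}=2$. The next proof uses the chaining argument of Frink \cite{F37}.

\begin{cor}\label{c zero}
If every void interval has optical length zero and \eqref{e thin} holds, then $\mu([a,b])=0$.
\end{cor}

\begin{proof}
Let an interval $I$ be divided into consecutive intervals $I_1,\dots,I_n$, and put $\Sigma:=\sum\mu(I_j)^\gamma$. We show by induction on $n$ that
\begin{equation}\label{e Frink}
\mu(I)^\gamma\le2\Sigma.
\end{equation}
Choose $j$ such that the terms before the $j$-th one add up to at most $\Sigma/2$, and so do the terms after it. Let $I'$ and $I''$ be the corresponding unions; an empty union is omitted. By the induction hypothesis, $\mu(I')^\gamma$ and $\mu(I'')^\gamma$ do not exceed $\Sigma$, and the same is true of $\mu(I_j)^\gamma$. Two applications of \eqref{e coupl} give $\mu(I)^\gamma\le(2M+2)^{2\gamma}\Sigma=2\Sigma$.

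Let $\ep>0$. Cover the compact set $\tau(F)$ by finitely many disjoint open intervals $\Omega_i$ with $\sum|\Omega_i|^\gamma<\ep$. By \eqref{e up}, the closure of $\tau^{-1}(\Omega_i)$ has $\mu\le10|\Omega_i|$. The rest of $[a,b]$ does not meet $F$. By compactness, it splits into finitely many intervals to which \eqref{e def} applies. So \eqref{e Frink} gives $\mu([a,b])^\gamma\le20\ep$.
\end{proof}

\subsection{Boundary conditions; proof of the main theorem}\label{ss proof}

\begin{prop}\label{p bc}
Let $\mu([a,b])=0$ and $\ell([a,b])>0$. Then $\rho^{-1}\log|\Phi(\rho^2\zeta)|$ converges to $U:=U_{[a,b]}$ in $L^1_{\rm loc}(\D_2)$ as $\rho\to\infty$.
\end{prop}

\begin{proof}
Let $g=g_2g_1$ with $g_1,g_2\in SL_2(\C)$. Expanding $\va$ in the right singular vectors of $g$, we find that
\begin{equation}\label{e sv}
|g_1\va|\le\bigl(\|g_2\|+\|g_1\|\,|g\va|\bigr)/\|g\|.
\end{equation}

Put $T_x:=T(x,a;\rho^2\zeta)$. The logarithms of the norms of transfer matrices differ from $d_\rho$ by at most $\log\rho$. Let $U-v$ be a subharmonic limit of $\rho^{-1}\log|T_b\va|$ along some sequence $\rho\to\infty$. The function $v\ge0$ is superharmonic in $\C_+$ and invariant under $\zeta\mapsto\bar\zeta$. So either $v=0$ a.e., or $v>0$ a.e.

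Suppose the latter, and fix $x$ with $t:=\tau(x)>0$. Apply \eqref{e sv} to $g=T_b$ and $g_1=T_x$. Since $\mu([a,b])=0$, along a subsequence we have, a.e. in $\D_1$,
\[
\limsup\rho^{-1}\log|T_x\va|\le\max\{-U_{[a,x]},\ U_{[a,x]}-v\}\le-U_{[a,x]}+(2t-v)_+.
\]
The mean of $\rho^{-1}\log|T_x\va|$ over $\D_1$ is at least its value at $\zeta=0$, and this value tends to $0$. By Fatou's lemma,
\[
\frac85\le\iint_{\D_1}(2-v/t)_+.
\]
This is impossible for small $t$. Thus $\rho^{-1}\log|T_b\va|\to U$ in measure on $\D_2$. Interchanging the endpoints, we get the same for $\rho^{-1}\log|T_b^{-1}\vb|$.

The component of $\vb$ orthogonal to $T_b\va$ has the length $|\Phi(\rho^2\zeta)|/|T_b\va|$. Hence
\[
|T_b\va|\,|T_b^{-1}\vb|\le1+\|T_b\|\,|\Phi(\rho^2\zeta)|.
\]
Also $|\Phi(\rho^2\zeta)|\le\|T_b\|$, and $U>0$ a.e. So $\rho^{-1}\log|\Phi(\rho^2\zeta)|\to U$ in measure on $\D_2$. These functions are subharmonic and uniformly bounded above, and therefore they converge in $L^1_{\rm loc}(\D_2)$.
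\end{proof}

\begin{proof}[Proof of Theorem \ref{t main}]
Replace $r$ by $\tilde r:=r\chi_S$. Setting the weight equal to zero on a void interval does not change the transfer matrix over it. Since transfer matrices depend continuously on $r\in L^1$, the matrices $T(y,x;\la)$ with $x,y\in S$ do not change. In particular, $\Phi$ does not change. The set $F$ and all optical distances can only decrease, so \eqref{e thin} remains valid.

Suppose that the new equation has a void interval $[x,y]$ of positive optical length. As $\tilde r=0$ outside $S$, we can move $x$ and $y$ inwards to points of $S$, and the interval remains void. It is then void for the original equation too. Hence $S\setminus(x,y)$ is an admissible proper subset of $S$, which contradicts minimality. So Corollary \ref{c zero} applies to the new equation, for which $\ell_\pm([a,b])=L_\pm$.

Let $L_++L_->0$. Proposition \ref{p bc} shows that $\Phi\not\equiv0$, which is \textbf{(i)}. Put the mass $1/\rho$ at $\la/\rho^2$ for each eigenvalue $\la$. Taking Laplacians in Proposition \ref{p bc}, we see that these measures converge vaguely in $\D_2$ to the Riesz measure of $L_+g_++L_-g_-$. The latter is carried by $\R$, has no atoms, and gives the mass $L_\pm/\pi$ to $\pm[0,1]$. With $R=\rho^2$, this proves \textbf{(ii)} in the present case.

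If $L_+=L_-=0$, then $\log\max_{|\la|\le R}|\Phi(\la)|\le o(\sqrt R)$ by \eqref{e m}, and \textbf{(ii)} follows from Jensen's formula.

\textbf{(iii)} If all void intervals have optical length zero, then $L_\pm=\ell_\pm([a,b])$, and \eqref{e J} follows from (i) and (ii). If $[x,y]$ is void and $\ell([x,y])>0$, choose a core inside the admissible set $[a,b]\setminus(x,y)$. Then $L_++L_-<\ell([a,b])$. So either $\Phi\equiv0$, or (ii) contradicts \eqref{e J} for at least one sign.
\end{proof}

\subsection{Smooth coefficients and other applications}\label{ss appl}

\begin{cor}\label{c smooth}
The conclusions of Theorem \ref{t main} hold for every real $q\in L^1(a,b)$ in each of the following cases:
\begin{description}
\item[(a)] $1/p$ and $r$ belong to $C^k[a,b]$ for some integer $k\ge1/\gamma$;
\item[(b)] $r$ is bounded and the Hausdorff dimension of $F$ is less than $\gamma/2$.
\end{description}
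\end{cor}

\begin{proof}
\textbf{(a)} The isolated points of $F$ form a countable set and do not affect \eqref{e thin}. At the other points of $F$, the functions $s$ and $r$ vanish together with their derivatives up to order $k$. Divide $[a,b]$ into $n$ equal parts. A part that contains such a point has optical length $O(n^{-k-1})$. Since $n\cdot n^{-(k+1)\gamma}\to0$, condition \eqref{e thin} holds.

\textbf{(b)} By the Cauchy-Schwarz inequality, $\tau$ is H\"older continuous with the exponent $1/2$. So the dimension of $\tau(F)$ is less than $\gamma$.
\end{proof}

\begin{rem}
\textbf{(1)} In case (a), $F$ can be any Cantor set in $[a,b]$, even one of positive Lebesgue measure. Indeed, in each gap of such a set one can place small smooth bumps of both signs with disjoint supports.

\textbf{(2)} Differentiating $T(y,x;\la)$ at $\la=0$, we see that a void interval $[x,y]$ satisfies $\int_x^yr\varphi\psi=0$ for all solutions $\varphi,\psi$ of $-(pf')'+qf=0$. These are three scalar conditions on the two endpoints. Under \eqref{e thin}, formula \eqref{e J} holds if $\ell([a,b])>0$ and no interval of positive optical length satisfies them.
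\end{rem}

\section{Discussion}\label{s disc}

Assumption \eqref{e thin} is used only in Corollary \ref{c zero}, where it compensates for the factor $M+1$ that is lost at each coupling. We do not know whether it can be dropped. By the proof of Theorem \ref{t main}, a counterexample would require a loss of growth that builds up through infinitely many scales of a set $\tau(F)$ of dimension at least $\gamma$. The constant $K$ in Proposition \ref{p impr} comes from a compactness argument, so the proof gives no numerical value for $\gamma$.

Suppose that $\mu(I_1)=\mu(I_2)=0$. A loss of growth on $I_1\cup I_2$ then means, roughly speaking, that the Weyl functions of the two sides at their common endpoint are exponentially close. In this case, Theorem \ref{t coupl} is close in spirit to the local Borg-Marchenko theorem \cite{S99,B01}. For uncountable $F$, it is essential that each side may have a small loss of its own, about which nothing else is known. This is why Proposition \ref{p impr} uses neither the Herglotz property nor asymptotic formulae for Weyl functions.

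For $q=0$, the matrix $T$ is a development of the plane curve $x\mapsto(\int_a^xs,\int_a^xr)$ into $SL_2$, and a piece of the curve that is immediately retraced gives a void interval. So Theorem \ref{t main} resembles the length formula for the signature of a tree-reduced path. That formula was obtained for $C^1$ paths in \cite{HL10}, for a class of plane paths in \cite{BG20}, and in general in \cite{Me26}. These results do not yield Theorem \ref{t main}. The argument of \cite{Me26} uses the whole signature rather than one development. The development in \cite{BG20} has symmetric generators and a real parameter, whereas the generators here are nilpotent, and the count of eigenvalues requires the growth of $T$ in all directions of the complex plane.

\appendix

\section{Appendix: Two lemmas on subharmonic functions}

The first lemma is a form of the planar two-phase inequality of \cite{ACF84}. We include the proof because continuity on $\R$ is not assumed.

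\begin{lem}\label{l two}
Let $W$ be a real harmonic function in $\D_1\setminus\R$ such that $W(\bar\zeta)=W(\zeta)$ and $|W|\le1$. Assume that $|W|$ agrees a.e. with a subharmonic function in $\D_1$. Then the same is true of $W_+$ and $W_-$, and, for $0<\theta\le1/8$,
\[
\min\Bigl\{\sup_{\D_\theta\setminus\R}W_+,\ \sup_{\D_\theta\setminus\R}W_-\Bigr\}\le C\theta.
\]
\end{lem}

\begin{proof}
By Caccioppoli's inequality, $|W|\in H^1_{\rm loc}(\D_1)$, and its Dirichlet integral over $\D_{1/2}$ is at most $C$. So $W$ belongs to $H^1$ in the upper and lower halves of each smaller disc. The two traces on $\R$ agree by symmetry, and hence $W\in H^1_{\rm loc}(\D_1)$.

Let $0\le\varphi\in C_0^\infty(\D_1)$. Test the inequality $\Delta|W|\ge0$ with the function $\varphi\min\{W_\pm/\ep,1\}$, drop a nonnegative term, and let $\ep\to0$. We get $\iint\nabla W_\pm\cdot\nabla\varphi\le0$. Thus $W_\pm$ are subharmonic.

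We may assume that both suprema are positive. For a.e. $R\in(\theta,1)$, the restriction of $W$ to the circle $\zeta=Re^{i\phi}$ is absolutely continuous, and it takes both signs by the maximum principle. Let $\omega_\pm(R)$ be the angular measure of the set where $W_\pm>0$, and let $\mathcal E_\pm(R)$ be the Dirichlet integral of $W_\pm$ over $\D_R$. By Wirtinger's inequality and subharmonicity,
\[
R\,\mathcal E_\pm'(R)=\int_0^{2\pi}\!\bigl(R^2(\partial_RW_\pm)^2+(\partial_\phi W_\pm)^2\bigr)d\phi
\ge\frac{2\pi}{\omega_\pm}\int_0^{2\pi}\!RW_\pm\,\partial_RW_\pm\,d\phi\ge\frac{2\pi}{\omega_\pm}\mathcal E_\pm(R).
\]
Since $\omega_++\omega_-\le2\pi$, the function $R^{-4}\mathcal E_+(R)\mathcal E_-(R)$ is nondecreasing on $(\theta,1)$. So $\mathcal E_\pm(4\theta)\le C\theta^2$ for one of the signs. For this sign and a.e. $R\in(2\theta,4\theta)$,
\[
\sup_{\D_\theta\setminus\R}W_\pm^2\le C\int_0^{2\pi}W_\pm^2\,d\phi\le C\int_0^{2\pi}(\partial_\phi W_\pm)^2d\phi\le CR\,\mathcal E_\pm'(R).
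\]
It remains to integrate with respect to $dR/R$.
\end{proof}

The second lemma is a well-known quantitative form of Hopf's lemma.

\begin{lem}\label{l Hopf}
If $v\ge0$ is superharmonic in $\C_+$, then
\[
v(\zeta)\ge c\,\im\zeta\iint_{\D_2\cap\C_+}v,\qquad\zeta\in\D_2\cap\C_+.
\]
\end{lem}

\begin{proof}
The Green function $\mathcal G_z(\zeta)=\log|(\zeta-\bar z)/(\zeta-z)|$, $z\in\C_+$, satisfies
\[
\frac{2\im\zeta\,\im z}{|\zeta-\bar z|^2}\le\mathcal G_z(\zeta)\le\min\Bigl\{\frac{2\im z}{|\zeta-z|},\ \frac{2\im\zeta\,\im z}{|\zeta-z|^2}\Bigr\}.
\]
So the function $(1+|z|^2)\mathcal G_z/\im z$ is at least $c\im\zeta$ in $\D_2\cap\C_+$, and its integral over this set is at most $C$. Letting $z$ tend to a real point or to $\infty$, we get the same bounds for the normalized Poisson kernels and for $\im\zeta$. By the Riesz and Herglotz representations, $v$ is a positive superposition of these functions, and the required inequality is linear in $v$.
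\end{proof}

\end{document}
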